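\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ent}{\mathbf{H}}

\allowdisplaybreaks

\title{Iterated Point-Line Configurations Grow Like $2\gamma^{4^k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Starting from four points in general position, repeatedly draw all connecting lines and mark all crossings. Cooper and Walters placed the number $n_k$ of points at stage $k$ between constant multiples of $4^{1.0488^k}$ and $4^{4^k}$. We prove the asymptotic formula $n_k\sim 2\gamma^{4^k}$, where $1.011<\gamma<1.013$. In particular, the trivial bound $n_{k+1}<n_k^4/8$ is asymptotically an equality. The proof combines heights of rational points with additive combinatorics and entropy.
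\end{abstract}

Let $P_1$ consist of four points of the real plane, no three on a line. Given $P_k$, let $L_k$ be the set of lines it determines, and let $P_{k+1}$ be the set of points lying on at least two lines of $L_k$. Put $n_k=|P_k|$ and $m_k=|L_k|$. We work in the projective plane. This agrees with the affine process under the assumption, made in \cite{CW}, that parallel lines never occur.

Ismailescu and Radoi\v{c}i\'{c} \cite{IR} proved that the union of the $P_k$ is dense (see also \cite{HR}), and Cooper and Walters \cite{CW} proved that
$$c_14^{1.0488^k}\le n_k\le c_24^{4^k}.$$
Gill, Helfgott and Rudnev \cite{GHR} studied the process in abstract projective planes. The sequence $n_1,m_1,n_2,m_2,\dots$ begins $4,6,7,9,13,25,97,1741,719725$; see Ekhad and Zeilberger \cite{EZ}.

The trivial bounds are $m_k\le\binom{n_k}{2}$ and $n_{k+1}\le\binom{m_k}{2}$. Beck's theorem quickly shows that they are sharp up to constant factors, which settles the order of magnitude of $n_k$. Our result, Theorem \ref{main}, is that these factors tend to $1$, so that $n_k\sim2\gamma^{4^k}$. This means that almost no pair of points is collinear with a third. Among all rational points of bounded height, a positive proportion of the pairs are collinear with a third point. We show first that our configuration could share this behavior only by nearly filling out such a set, and then that it never does so.

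After a projective transformation, $P_1$ is rational. From now on we allow $P_1$ to be \emph{any finite set of rational points containing four in general position}. Represent each rational point or line by a primitive vector of $\Z^3$, with a fixed choice of sign. For $x\ne y$, let the \emph{join} $x\vee y$ be the primitive vector proportional to $x\times y$. By duality, both halves of a stage are the same operation:
$$A_0=P_1,\qquad A_{j+1}=\{x\vee y: x,y\in A_j,\ x\neq y\}.$$
We call $j$ the \emph{level} and put $a_j=|A_j|$, so that $n_k=a_{2k-2}$ and $m_k=a_{2k-1}$. Subsets of $A_j$ are measured by the uniform probability measure $\mu_j$, and sets of tuples by its powers. The letters $c,C$ denote positive constants that may change from line to line and depend only on $A_0$ and on any parameters shown as subscripts.

\begin{prop}\label{growth}
There is $\beta>0$ such that, with $b_j=2^j\beta$, we have $2e^{b_j}\le a_j\le Ce^{b_j}$. Every collinear subset of $A_j$ has measure at most $Ce^{-b_j/2}$.
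\end{prop}

\begin{proof}
We use Beck's theorem \cite{B} with the constants of \cite{dZ}: $n$ points of the real plane determine at least $kn/9$ lines if at most $n-k$ are collinear, and at least $n^2/9$ lines if at most $2n/3$ are collinear.

We have $A_j\subseteq A_{j+2}$, and four rational points in general position generate the whole rational plane. So the largest subset of $A_j$ in general position has size tending to infinity, and therefore $a_{j+1}/a_j\to\infty$. A line $\ell$ contains at most $a_{j-1}$ points of $A_j$, since each lies on a line of $A_{j-1}$ other than $\ell$. Hence $a_j^2/9\le a_{j+1}\le a_j^2/2$ for large $j$. The sequence $2^{-j}\log(a_j/2)$ decreases, while $2^{-j}\log(a_j/9)$ is eventually positive and nondecreasing. Let $\beta$ be their common limit.
\end{proof}

For each $z\in A_{j+1}$, fix two \emph{parents} $x,y\in A_j$ with $z=x\vee y$. The following consequence of Proposition \ref{growth} will be used constantly:
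\begin{equation}\label{dom}
\text{the parent pairs of $E\subseteq A_{j+1}$ have measure at least $c\,\mu_{j+1}(E)$.}
\end{equation}

The \emph{height} of $x$ is $h(x)=\log|x|$. Let $g(x,y)$ be the greatest common divisor of the coordinates of $x\times y$. Let $d_\infty(x,y)$ be the sine of the angle between $x$ and $y$, and for a prime $p$ let $d_p(x,y)=|g(x,y)|_p$. Then $d_\infty$ is a metric and $d_p$ is an ultrametric. With $D=\log(g/d_\infty)\ge0$ we have $h(x)+h(y)=h(x\vee y)+D(x,y)$, so $h\le C2^j$ on $A_j$. Define the \emph{excess} of a point at level $j$ by $s(x)=3h(x)-b_j$. Then
\begin{equation}\label{cocycle}
s(x)+s(y)=s(x\vee y)+3D(x,y).
\end{equation}
At most $Ce^ua_j$ rational points have excess at most $u$. Thus a small typical excess means that $A_j$ nearly fills out a set of bounded height.

We first show that $D$ is usually tiny compared with $2^j$. For a prime power $m$ and for $r>0$, put
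$$T_j(m)=\max_\lambda\mu_j\{x: m\mid\lambda\cdot x\},\qquad T_j^\infty(r)=\max_\lambda\mu_j\{x:|\lambda\cdot x|\le r|x|\},$$
where $\lambda$ runs over primitive integer vectors in the first case and real unit vectors in the second. We need the theorem of Stevens and de Zeeuw \cite{SdZ} that $N$ points and $N$ lines of the plane over $\mathbb F_p$ have $O(N^{22/15})$ incidences when $N\le p^{4/3}$. (The stronger recent bound of Lewko \cite{L} would serve as well.)

\begin{lemma}\label{tubes}
For large $j$ the following hold.
\begin{enumerate}
\item[(a)] $T_j^\infty(e^{-j^2})\le4^{-j}$, and $T_j(m)\le4^{-j}$ for all prime powers $m\ge e^{j^2}$.
\item[(b)] $T_j(p)\le C\max\{p^{-2/3},4^{-j}\}$ for all primes $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ be a prime or $\infty$, and scale all vectors to have norm $1$ at $v$. If $|\lambda\cdot(x\vee y)|_v\le r$, then $|\det(\lambda,x,y)|_v\le r\,d_v(x,y)$. After possibly exchanging $x$ and $y$, we have $d_v(x,y)\le\alpha\, d_v(x,\lambda)$, where $\alpha=1$ for a prime and $\alpha=2$ for $\infty$. Then $|y\cdot(\lambda\times x)|_v\le\alpha r|\lambda\times x|_v$, with $\lambda\times x\ne0$. By (\ref{dom}),
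\begin{equation}\label{step}
T_{j+1}(m)\le CT_j(m),\qquad T^\infty_{j+1}(r)\le CT^\infty_j(2r).
\end{equation}
Choose $i$ with $2^i$ comparable to a sufficiently small multiple of $j^2$. Three vectors in a set counted by $T_i(m)$ have determinant divisible by $m$ and smaller than $m$ in absolute value. Three in a set counted by $T_i^\infty(2^je^{-j^2})$ have determinant smaller than $1$ in absolute value. These sets are therefore collinear and have measure at most $Ce^{-cj^2}$. Iterating (\ref{step}) from $i$ to $j$ costs at most $C^j$, which proves (a).

(b) Work modulo $p$, and let $t=\max\{T_{j-1}(p),p^{-2/3}\}$. By (\ref{step}), both $\mu_j$ and $\mu_{j+1}$ give each line mass at most $Ct$. They give each point mass at most $Ct^2$, by (\ref{dom}), since a vector is orthogonal to both its parents.

Fix $\lambda$, and take independent $x_1,x_2\sim\mu_j$ and $y\sim\mu_{j+1}$. Put $w=y\times\lambda$. By (\ref{dom}), the $\mu_{j+2}$-mass of $\lambda^\perp$ is at most $C\Pr[\det(x_1,x_2,w)=0]$. The event $w=0$ and the event $x_1,x_2\in\lambda^\perp$ each have probability $O(t^2)$. By symmetry it remains to treat the case $w\ne0$, $x_2\notin\lambda^\perp$. The projective point $\ell=x_2\times w$ is then different from $\lambda$, and it determines the projective point $w=\ell\times\lambda$. Prescribing $\ell$ thus confines each of $x_2$ and $y$ to a line, which has probability $O(t^2)$.

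So $x_1$ and $\ell$ are independent, and their (sub-probability) distributions have atoms at most $1/N$, where $N=\lfloor ct^{-2}\rfloor\le p^{4/3}$. Each such distribution is an average of measures $1_S/N$ with $|S|\le N$. The incidence bound gives $x_1\cdot\ell=0$ with probability $O(N^{-8/15})$, and hence
$$T_{j+2}(p)\le Ct^{16/15}.$$
(This is trivial if $N=0$.) Fix a large $j_0$. For all large $p$, subsets of $A_{j_0}$ that are collinear modulo $p$ are collinear, so $T_{j_0}(p)$ is as small as we please. Induction now gives $T_{j_0+3n}(p)\le\max\{p^{-2/3},\exp(-(31/30)^n)\}$. With (\ref{step}) this proves (b), the finitely many remaining primes being absorbed in $C$.
\end{proof}

An integer is \emph{$P$-smooth} if it has no prime factor above $P$. We put $D(x,x)=\infty$ and regard $g(x,x)=0$ as not smooth. Define
$$D^*(\lambda;y,z)=\log\gcd(\lambda\cdot y,\lambda\cdot z)+\log\frac{|\lambda||y|}{|\lambda\cdot y|},$$
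with the value $\infty$ if $\lambda\cdot y=0$.

\begin{lemma}\label{gcd}
Let $1\le u,P\le2^j$. For each $\lambda\in A_{j+1}$, the pairs $y,z\in A_j$ with $D^*(\lambda;y,z)>u$ have measure at most $Cj^2/u$. For each $x\in A_j$,
\begin{gather*}
\mu_j\{y:D(x,y)>u\}\le Cj^2/u,\\
\mu_j\{y:g(x,y)\text{ is not $P$-smooth}\}\le CP^{-1/3}.
\end{gather*}
\end{lemma}

\begin{proof}
The event $\lambda\cdot y=0$ is negligible by Proposition \ref{growth}, and we restrict to its complement. The second term of $D^*$ is at most $C2^j$, so its mean is $O(j^2)$ by Lemma \ref{tubes}(a). Let $\pi(m)=\mu_j\{y:m\mid\lambda\cdot y\ne0\}$. Then $\pi(m)\le T_j(m)$ and $\sum_{m=p^e}\pi(m)\log p\le C2^j$. The mean of the first term is at most
$$\sum_{m=p^e}\pi(m)T_j(m)\log p.$$
The terms with $T_j(m)\le C4^{-j}$ contribute $O(2^{-j})$. The others have $m<e^{j^2}$ and $T_j(m)\le Cp^{-2/3}$, so they contribute at most $Cj^2\sum_pp^{-4/3}$. Markov's inequality gives the first claim. The same splitting shows that the gcd has a prime factor above $P$ with probability at most $\sum_{p>P}\pi(p)T_j(p)\le C2^{-j}+CP^{-1/3}$.

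For $y\ne z$, the integer $g(\lambda,y\vee z)$ divides $\lambda\cdot y$ and $\lambda\cdot z$, and $D(\lambda,y\vee z)\le D^*(\lambda;y,z)$. The other two claims follow by applying these estimates one level lower and using (\ref{dom}).
\end{proof}

Next we show that a large subset of $A_J$ generates many vectors additively. Let $\|v\|_E$ be the least value of $\sum|n_x|$ over all representations $v=\sum_{x\in E}n_xx$ with integer coefficients.

\begin{lemma}\label{generate}
There is $\kappa>0$ such that the following holds for large $J$. If $E\subseteq A_J$ has measure at least $2^{-J/20}$, and $|x|\ge H\ge1$ for all $x\in E$, then at least $cH^3$ vectors $v$ satisfy $\|v\|_E\le\exp(2^{(1-\kappa)J})$.
\end{lemma}

\begin{proof}
Put $r=\lfloor2\kappa J\rfloor$, $\delta=2^{-0.1J}$, $\Delta=2^{0.3J}$ and $w=2^{0.9J}$, where $\kappa\le0.01$. Let $U=\exp(C2^{J-r})$ exceed $e^w$ and all $|x|^4$ with $x\in A_{J-r}$. Define $K_0=4e^{4\Delta}$ and $K_{n+1}=6e^{2\Delta}K_n^2$. For a constant $C_1$ independent of $\kappa$, we prove the following by induction on $n\le r$. If $E\subseteq A_{J-r+n}$ has measure at least $C_1^n\delta$ and all its vectors have length at least $H\ge1$, then there is a positive integer $q\le K_n$ with
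\begin{equation}\label{word}
\|qv\|_E\le K_n(U+|v|/H)\qquad\text{for all }v\in\Z^3.
\end{equation}
The lemma follows by choosing $\kappa$ with $C_1^r\le2^{J/20}$ and taking $|v|\le H$, since $\log K_r\le C2^r\Delta$. Note that $J^2/\Delta=o(\delta^2)$.

For $n=0$, Lemma \ref{gcd} provides $x,y,z,z'\in E$ with $D(x,y)\le\Delta$ and $D^*(x\vee y;z,z')\le\Delta$. The index $q$ of the lattice they generate divides $\det(x,y,z)$ and $\det(x,y,z')$, so $q\le e^{2\Delta}$. Also $|\det(x,y,z)|\ge e^{-2\Delta}|x||y||z|$. For some integer $0\le l<|\det(x,y,z)|$, the vector $qv-lz'$ is an integer combination of $x,y,z$. Cramer's rule gives (\ref{word}).

To pass from $n$ to $n+1$, order each parent pair $(x,y)$ of $E$ so that $|x|\le|y|$, and discard those with $D(x,y)>\Delta$. Let $E_x$ be the set of remaining partners $y$ of $x$. Its vectors have length at least $H_x=\max\{|x|,H/|x|\}$. By (\ref{dom}), if $C_1$ is large, the points $x$ for which $E_x$ has measure at least $C_1^n\delta$ form a set of measure at least $\delta$. A subset of measure at least $c\delta w/2^J=c\delta^2$ has all its heights in an interval of length $w$. By Lemma \ref{gcd} it contains $x,x'$ with $D(x,x')\le\Delta$.

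Let $g=g(x,x')$. Since $x$ is primitive, $x\times\Z^3=x^\perp\cap\Z^3$, and the sum of this lattice and $x'\times\Z^3$ has index $g$ in $\Z^3$. So we can write $gv=u+u'$ with $u=x\times v_1$ and $u'=x'\times v_2$. Because $u\cdot x'=gv\cdot x'$, the component of $u$ orthogonal to $x\times x'$ has length at most $e^\Delta|v|$. Transferring an integer multiple of $x\times x'$ between $u$ and $u'$, we may assume $|u|,|u'|\le2e^\Delta|v|+|x||x'|$. Reducing $v_1$ modulo $x$ gives $|v_1|\le|u|/|x|+|x|$, whence
$$|v_1|/H_x\le2e^\Delta|v|/H+2U.$$
The same bound holds for $|v_2|/H_{x'}$. Let $q_x,q_{x'}$ be supplied by the induction hypothesis for $E_x,E_{x'}$, and put $q=gq_xq_{x'}$. Then
$$qv=q_{x'}\,x\times(q_xv_1)+q_x\,x'\times(q_{x'}v_2).$$
As $\|x\times y\|_E\le e^\Delta$ for $y\in E_x$, and likewise for $x'$, this proves (\ref{word}).
\end{proof}

We can now turn a shortage of joins into a statement about heights.

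\begin{prop}\label{dense}
Suppose that $a_{J+1}\le(\frac12-J^{-1/4})a_J^2$ for infinitely many $J$. Then, for infinitely many $J$,
\begin{equation}\label{low}
\mu_J\{x:s(x)\le J^6\}\ge J^{-2}.
\end{equation}
\end{prop}

\begin{proof}
Take a large $J$ as in the hypothesis. At least $cJ^{-1/4}a_J^2$ pairs lie on lines with three or more points of $A_J$. A greedy choice on each line gives $cJ^{-1/4}a_J^2$ collinear triples, no two sharing a pair. By Lemma \ref{gcd}, for at least half of them the three values of $g$ are $CJ^{3/4}$-smooth and at most $\exp(J^3)$. There are only $2^{o(J)}$ such integers. Every collinear triple satisfies
$$\pm g(y,z)x\pm g(z,x)y\pm g(x,y)z=0,$$
so one linear equation with nonzero coefficients has $2^{-o(J)}a_J^2$ solutions in $A_J$.

The Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequality \cite{TV} give the following for $K\ge2$. If $n^2/K$ of the pairs from two $n$-element sets have their sums in a third $n$-element set, then the first set has a subset $E$ with $|E|\ge K^{-O(1)}n$ and $|3E-2E|\le K^{O(1)}|E|$. (Here $uE$ denotes the $u$-fold sumset.) Applying this to dilates of $A_J$, we get $E\subseteq A_J$ of measure $2^{-o(J)}$ with $|3E-2E|\le d|E|$, where $d=2^{o(J)}$. By Ruzsa's covering lemma, $2E-2E$ is covered by at most $d$ translates of $E-E$. Hence $|uE-uE|\le u^dd\,a_J$, and at most $(2u+1)u^dd\,a_J$ vectors have $\|v\|_E\le u$.

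Let $H$ be the median length in $E$. Lemma \ref{generate}, applied to the longer half of $E$, gives $H^3\le a_J\exp(2^{(1-\kappa+o(1))J})$. Writing $\phi_i(t)=\mu_i\{s\le t\}$, we conclude from the shorter half that
$$\phi_J(2^{(1-\kappa/2)J})\ge2^{-o(J)}.$$

Now descend through the levels $i\ge\kappa J/4$. Suppose $\phi_{i+1}(t)\ge\delta\ge2^{-o(J)}$, and put $\Delta=J^3/\delta$. The pairs with $D(x,y)>\Delta$ or $\min\{s(x),s(y)\}<-\Delta$ have measure $o(\delta)$. So (\ref{dom}) and (\ref{cocycle}) give, for a fixed $c<1$,
$$\phi_i(t/2+2\Delta)\ge c\delta\qquad\text{and}\qquad\phi_i(t+4\Delta)\ge c\sqrt\delta.$$
Using the second inequality $O(\log J)$ times raises $\delta$ to $1/J$ and adds $2^{o(J)}$ to $t$. Let $n$ be maximal with $c^{n+2}\ge1/J$. Proceed in rounds, each using the first inequality $n$ times and then the second once. A round keeps $\delta\ge J^{-2}$ throughout, restores $\delta\ge1/J$, and replaces $t$ by at most $2^{-n}t+8J^5$. Since $n\to\infty$, we reach $\phi_i(17J^5)\ge1/J$ after descending at most $(1-\kappa/2+o(1))J$ levels. This implies (\ref{low}) at level $i$.
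\end{proof}

It remains to refute (\ref{low}). \emph{Until the end of Proposition \ref{sparse}, assume that $J\to\infty$ through values satisfying (\ref{low}).} The plan is to pick an ancestor of a typical point, $m$ levels down, and replace it by a nearby point of greater height. The extra height is inherited, and it reveals which of the $2^m$ ancestors was changed. This produces too many points. Counting the places where a modification can be made is the idea behind Kesten's pattern theorem \cite{K}.

Let $R=\lceil C_2\log J\rceil$ and $P=J^{C_3}$, where $C_2$ will be fixed in Lemma \ref{frames} and the integer $C_3$ is large in terms of $C_2$. Only the levels $J-4R\le i\le J$ will be used. Call a pair $x,y\in A_i$ \emph{regular} if $D(x,y)\le P$, $g(x,y)$ is $P$-smooth, and $s(x),s(y)\ge-P$. By Lemma \ref{gcd} and (\ref{dom}), the points of $A_J$ whose family tree contains an irregular parent pair at one of these levels have measure at most $C^RJ^2P^{-1/3}\le J^{-2}/2$. Remove them from the set in (\ref{low}), and let $X_J$ be uniformly distributed on the rest. Let $X_i,Y_i$ be the parents of $X_{i+1}$, ordered by an independent fair coin. By (\ref{cocycle}), all these points have $|s|\le J^{O(1)}$.

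The ancestors of $X_J$ might cluster in one of the metrics $d_v$. We compensate by changing coordinates. A \emph{frame} $F$ is a lattice $\Gamma\subset\Q^3$ of rank three, with a Euclidean norm $|\cdot|_F$ on $\R^3$ for which $\Gamma$ has covolume $1$. Using primitive vectors of $\Gamma$, define $h_F,g_F,D_F,s_F$ and the sine $d_F$ as before. At adjacent levels we use the dual lattice and dual norm, still denoted by $F$. Then (\ref{cocycle}) holds in every frame.

Call $F$ \emph{tame} if there is a $P$-smooth integer $N\le\exp(J^{O(1)})$ with $N\Z^3\subseteq\Gamma\subseteq N^{-1}\Z^3$ and $N^{-1}|v|\le|v|_F\le N|v|$. In a tame frame, heights differ from the usual ones by $J^{O(1)}=o(b_i)$. The exponents in $J^{O(1)}$ may depend on all fixed parameters. They affect how large $J$ must be, but not the constants $C$.

If the lattice points in a centered ball span the ambient space, their number is at most a constant times the volume divided by the covolume. In dimension two this gives
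\begin{equation}\label{count2}
\#\{x: x\cdot z=0,\ h_F(x)\le t\}\le1+Ce^{2t-h_F(z)},
\end{equation}
and the left side is at most $1$ when $2t<h_F(z)$. In dimension three it gives, at level $i$, for tame $F$ and $u\ge-J^{O(1)}$,
\begin{equation}\label{count3}
\#\{x\in\mathbb P^2(\Q):s_F(x)\le u\}\le Ce^ua_i.
\end{equation}

To \emph{zoom} $F$ at $y$ by integers $q\ge1$ and $\nu\ge0$, take $y$ primitive in $\Gamma$ and replace $\Gamma$ by $\Z y+q\Gamma$. Then stretch the orthogonal complement of $y$ by $e^\nu$, and multiply the norm by $(qe^\nu)^{-2/3}$. The result is a frame $F'$. If $q\mid g_F(x,y)$ and $d_F(x,y)\le e^{1-\nu}$, then $x$ lies in the new lattice and the stretching changes its length by a bounded factor. Hence
\begin{equation}\label{zoom}
s_{F'}(x)\le s_F(x)-2(\log q+\nu)+C.
\end{equation}

Write $\Ent$ for entropy and $\mathbf I$ for mutual information. For a random $X\in A_i$, put $\Lambda(X|W)=\log a_i-\Ent(X|W)$. Suppose that $\sum_xe^{f(x,w)}\le Ka_i$ for each $w$, the sum being over the possible values of $X$ given $W=w$. Then Jensen's inequality gives $\E f(X,W)\le\Lambda(X|W)+\log K$. In particular, if each set $E_w$ has measure at most $\epsilon<1$, then
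\begin{equation}\label{rare}
\Pr[X\in E_W]\le\frac{\Lambda(X|W)+1}{\log(1/\epsilon)}.
\end{equation}
Likewise, if $X$ is $X_i$ or $Y_i$, and $W$ determines a tame frame $F$, then (\ref{count3}) gives
\begin{equation}\label{neg}
\E\max\{-s_F(X),0\}\le1.1\,\Lambda(X|W)+C.
\end{equation}

\begin{lemma}\label{frames}
If $C_2$ is large enough, there are discrete random variables $W_i$, each determining a tame frame $F_i$, with the following properties.
\begin{enumerate}
\item[(a)] $W_J$ is constant, and $W_i$ is a function of $W_{i+1}$, $Y_i$, $\omega_i$ and the integers
$$g_{F_{i+1}}(X_i,Y_i),\qquad\lfloor\theta_i-\log d_{F_{i+1}}(X_i,Y_i)\rfloor.$$
Here the auxiliary variables $\omega_i$ are independent of each other and of the path $(X_i)$, and $\omega_i$ includes a uniform $\theta_i\in[0,1)$.
\item[(b)] For $J-4R\le i<J-R$, each of the following is at most $C$:
$$\E|s_{F_i}(X_i)|,\quad\E|s_{F_{i+1}}(X_i)|,\quad\Lambda(X_i|W_i),\quad\Lambda(Y_i|X_i,W_{i+1}).$$
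\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_J$ be the standard frame, and put $u_i=\E|s_{F_i}(X_i)|$ and $\Lambda_i=\Lambda(X_i|W_i)$. Then $u_J+\Lambda_J\le2J^6$, by (\ref{neg}). To describe one step, write $X,Y$ for $X_i,Y_i$, write $Z$ for $X_{i+1}$, and drop the index $i+1$ from $W,F,u,\Lambda$. Put $\sigma=u+\Lambda+1$. Given $W$, the pair $(X,Y)$ is exchangeable and determines $Z$. Therefore
\begin{equation}\label{half}
\Lambda(X|W)\le\Lambda/2+C,\qquad\mathbf I(X;Y|W)\le\Lambda(Y|X,W)\le\Lambda+C.
\end{equation}
The integer $k=\lceil|s_F(Z)|\rceil$ has entropy at most $u+C$. Given $X,W,k$, the bound (\ref{count2}) leaves at most $C\exp(b_i+(2k-s_F(X))/3)$ choices for $Z$, and hence for $Y$. (The term $1$ is absorbed because $|s_F(X)|=o(b_i)$.) Comparison with (\ref{half}) gives $\E s_F(X)\le C\sigma$. By (\ref{neg}) and (\ref{cocycle}),
\begin{equation}\label{back}
\E|s_F(X)|+\E D_F(X,Y)\le C\sigma.
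\end{equation}

We use two kinds of step. An \emph{idle step} keeps $W_i=W$ and $F_i=F$. It gives
\begin{equation}\label{idle}
u_i\le Cu+C\Lambda+C,\qquad\Lambda_i\le\Lambda/2+C.
\end{equation}
For any fixed $0<\epsilon\le0.01$, we now construct a \emph{zoom step} that gives
\begin{equation}\label{active}
u_i\le\tfrac23u+C\Lambda+C_\epsilon,\qquad\Lambda_i\le\epsilon u+(1+\epsilon)\Lambda+C_\epsilon.
\end{equation}

Zooming by all of $g_F(X,Y)$ might cost too much entropy, so we first isolate a part that is cheap to describe. Fix $n$, and let $X^{(1)},\dots,X^{(n)}$ be conditionally independent copies of $X$ given $(W,Y)$. Let $Q_l$ be the least common multiple of the first $l$ integers $g_F(X^{(k)},Y)$, with $Q_0=1$. Zooming at $Y$ by $(Q_n,0)$ lowers the excess of $Y$ by exactly $2\log Q_n$. The resulting tame frame is determined by $W$, the copies, $Q_n$, and, for each prime dividing $Q_n$, the index of a copy attaining its exponent. The last two items have entropy at most $1.2\,\E\log Q_n+C_n$, because $\sum_QQ^{-1.1}$ converges and an integer $Q$ has $o(\log Q)$ distinct prime factors. Given $W$, the copies carry at most $n\mathbf I(X;Y|W)$ information about $Y$. Thus (\ref{neg}) and (\ref{half}) yield
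$$2\,\E\log Q_n-\E s_F(Y)\le1.1\bigl((n+1)\Lambda+1.2\,\E\log Q_n\bigr)+C_n,$$
so $\E\log Q_n\le C\sigma+Cn\Lambda+C_n$. Choose $l\le n$ minimizing $\E\log(Q_l/Q_{l-1})$. Let $X$ play the role of $X^{(l)}$, and generate $Q=Q_{l-1}$ from $(W,Y,\omega_i)$. For $q=\gcd(g_F(X,Y),Q)$ we obtain
\begin{equation}\label{new}
\E\log\bigl(g_F(X,Y)/q\bigr)\le C\sigma/n+C\Lambda+C_n.
\end{equation}

Put $\nu=\lfloor\theta_i-\log d_F(X,Y)\rfloor$ and $W_i=(W,Y,Q,q,\nu)$, and let $F_i$ be the zoom of $F$ at $Y$ by $(q,\nu)$. For any $\eta>0$, the integer $Q$ has at most $C_\eta Q^\eta$ divisors, and $\Ent(\nu)\le\eta\E\nu+C_\eta$. Since $Q$ and $X$ are independent given $(W,Y)$,
$$\Lambda_i\le\Lambda(X|Y,W)+\Ent(q|Q)+\Ent(\nu)\le\Lambda+\epsilon\sigma+C_{\epsilon,n}.$$
Exchangeability gives $\E s_F(X)=\frac12\E s_F(Z)+\frac32\E D_F(X,Y)$. Moreover $\log q+\nu\ge D_F(X,Y)-\log(g_F(X,Y)/q)-1$. So (\ref{zoom}) and (\ref{new}) imply
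$$\E s_{F_i}(X)\le u/2+C\sigma/n+C\Lambda+C_n.$$
By (\ref{neg}), $u_i\le\E s_{F_i}(X)+2.2\Lambda_i+C$. Fixing $n$ large proves (\ref{active}).

Now repeat a block of $B$ zoom steps followed by one idle step. When $\epsilon=0$, the linear part of the resulting bound on $(u,\Lambda)$ is a triangular matrix with diagonal entries $C(2/3)^B$ and $1/2$. Fix $B$ large, and then $\epsilon>0$ small, so that the spectral radius is less than $1$. Then $u_i+\Lambda_i\le C+CJ^6e^{-c(J-i)}$. For large $C_2$ this proves (b), in view of (\ref{half}) and (\ref{back}).

Finally, if $F$ is tame with parameter $N$, then $D_F(X,Y)\le P+C\log N$ and $g_F(X,Y)$ is $P$-smooth. Each step therefore multiplies $P+\log N$ by at most a constant. There are $O(\log J)$ steps, so all the frames are tame.
\end{proof}

Write $x\approx x'$ if $d_v(x,x')\le\exp(-c2^{J/10})$ for $v=\infty$ and for all primes $v\le P$; the constant $c$ may decrease a bounded number of times. Suppose that $x\approx x'$ and $y\approx y'$, that the pair $x,y$ is regular, and that $F$ is tame. Then:
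\begin{enumerate}
\item[(i)] $h_F(x')-h_F(x)=h(x')-h(x)+o(1)$ (this needs only $x\approx x'$);
\item[(ii)] $x'\ne y'$ and $x'\vee y'\approx x\vee y$;
\item[(iii)] if $g(x',y')$ is $P$-smooth, then $g_F(x',y')=g_F(x,y)$ and $d_F(x',y')=(1+o(1))d_F(x,y)$.
\end{enumerate}
Indeed, passing to $F$ changes nothing at primes above $P$. At the other places it distorts norms by at most $\exp(J^{O(1)})$, and normalizing $x\times y$ magnifies errors by at most $Ce^P$. Both factors are negligible at the stated precision.

\begin{lemma}\label{raise}
For every $t>0$ there is $K$ such that the following holds for large $J$ and $J-3R\le j\le J-2R$. There are a set $G\subseteq A_j$ with $\Pr[X_j\in G]\ge0.9$ and an at most $K$-to-one map $x\mapsto x'$ from $G$ to $A_j$, such that
$$x'\approx x\qquad\text{and}\qquad t\le s(x')-s(x)\le K.$$
\end{lemma}

\begin{proof}
We first obtain a small gain at any level $i<J-R$. Let $N_*=(P!)^{\lceil2^{J/10}\rceil}$. Divide $\mathbb P^2(\Q)$ into \emph{cells} by prescribing the image in $\mathbb P^2(\Z/N_*)$ and a square of directions, taken from a grid of mesh $1/N_*$ on the surface of $[-1,1]^3$, up to sign. Points in one cell satisfy $x\approx x'$. Since $\log N_*=o(b_i)$, counting lattice points and applying M\"obius inversion shows that a cell contains $(1+o(1))Ve^{3\tau}$ rational points with $h\le\tau$. Here $V>0$ depends on the cell, and the estimate is uniform over all cells and all $\tau\ge b_i/4$.

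Choose a constant $M\ge1$ with $\Pr[|s_{F_i}(X_i)|>M]\le0.005$. For a small fixed $\eta>0$, cut each cell into \emph{layers} $l\eta\le s<(l+1)\eta$. Call a layer, and its points, \emph{raisable} if some layer of the same cell, between $2$ and $3M/\eta$ steps higher, contains at least half as many points of $A_i$.

Fix a tame $F$ and a cell. By (i), the layers meeting $\{|s_F|\le M\}$ are within $3M/\eta$ steps of each other. Among those that are not raisable and have a given parity, the number of points of $A_i$ at least halves from each to the next. So those that are not raisable contain altogether at most four times as many points of $A_i$ as the fullest of them. By the counting estimate, this is at most $C\eta$ times the number of rational points of the cell with $s_F\le M+1$. Summing over cells and using (\ref{count3}), the points of $A_i$ with $|s_F|\le M$ that are not raisable have measure at most $C\eta e^M$. By (\ref{rare}) we can fix $\eta$, independently of $t$, so that $X_i$ is raisable with probability at least $0.99$.

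Define $\psi:A_i\to A_i$ by mapping each raisable layer at most two-to-one into a higher layer as above, and fixing all other points. This map preserves cells and is at most $(1+6M/\eta)$-to-one. It increases the excess of each raisable point by an amount between $\eta$ and $4M$.

Fix $r$ with $2^{r-1}\eta\ge t+1$, and take $i=j-r$. For a possible value $x$ of $X_j$, list the $2^r$ entries of its family tree at level $i$. Apply $\psi$ to each entry and perform the same joins again, obtaining $x'$. Since $X_i$ is a uniformly random entry in the list of $X_j$, with probability at least $0.98$ at least half of the entries are raised.

We must check the new joins. For each $\epsilon>0$ and large $J$, there is a set $\mathcal L\subseteq A_i^{2^r}$ of measure at least $1-\epsilon$ on which every join has $P$-smooth $g$ and the final result is an at most $C_{r,\epsilon}$-to-one function of the list. This follows by induction on the depth. A map with bounded fibers sends the uniform measure on lists to at most a bounded multiple of the uniform measure on the level reached. By Lemma \ref{gcd}, the pairs there with non-smooth $g$ have measure $o(1)$. By the Szemer\'edi--Trotter theorem \cite{ST}, $n$ points determine $O(n^2/k^3+n/k)$ lines with at least $k$ points. With Proposition \ref{growth}, this shows that the pairs on such lines have measure $O(1/k)+o(1)$. Discarding both kinds of pair, for a large fixed $k$, completes the induction.

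The points $x$ whose modified list is outside $\mathcal L$ number at most
$$(1+6M/\eta)^{2^r}\epsilon\,a_i^{2^r}\le C_r\epsilon\,a_j.$$
By (\ref{rare}), they have probability at most $0.01$ if $\epsilon$ is small. Let $G$ consist of the other possible values $x$ for which at least half of the entries were raised. For $x\in G$, (ii) gives $x'\approx x$. By (iii) and (\ref{cocycle}), $s(x')-s(x)$ is the sum of the $2^r$ gains, up to $o(1)$.
\end{proof}

We are ready to count the descendants of the raised points.

\begin{prop}\label{sparse}
Inequality (\ref{low}) holds for only finitely many $J$.
\end{prop}

\begin{proof}
We derive a contradiction from the standing assumption. Let $p_i$ be the conditional probability of the observed value of $Y_i$, given $X_i$ and $W_{i+1}$. With $F=F_{i+1}$, put
$$\Xi_i=\max\bigl\{|s_F(X_{i+1})|,\ |s_F(X_i)|,\ |s_F(Y_i)|,\ \log(a_ip_i)\bigr\}.$$
The last entry has mean $\Lambda(Y_i|X_i,W_{i+1})$, and its negative part has mean at most $1$. So Lemma \ref{frames} gives $\E\Xi_i\le C$ for $i<J-R-1$.

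Choose the level $j$ uniformly from $[J-3R,J-2R]$, independently of everything else. Pass to a subsequence of $J$ along which $\Xi_j$ converges in distribution to a variable $\Xi$, necessarily of finite mean. We may also assume that the law of $s_{F_{j+1}}(x)$, for a fresh uniform point $x\in A_j$, converges vaguely to a finite measure $\rho$ on $\R$. Since $R\to\infty$, neither limit changes when $j$ is shifted by a fixed amount.

Choose parameters in the following order. Take $\epsilon>0$ small. Take an integer $M$ with $e^{-M}\le\epsilon$ and $\E[\Xi;\,\Xi\ge M]\le\epsilon$. Take $t>3M$ with $\rho([t-M,\infty))\le\epsilon e^{-M}$. Apply Lemma \ref{raise} to $t+1$, obtaining $K$. Finally, fix a large $m$.

When $X_j\in G$, let $X'_j$ be its raised image, and put $X'_{i+1}=X'_i\vee Y_i$ for $j\le i<j+m$. (Wherever these are undefined, use a fixed point of the appropriate level.) Given $j$, the point $X_i'$ is a function of $X_i$ and the coins below level $i$. Hence
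\begin{equation}\label{markov}
X_i'\text{ is independent of $(Y_i,W_{i+1})$, given $j$ and $X_i$.}
\end{equation}
By Lemma \ref{gcd} and (\ref{rare}), all the integers $g(X_i',Y_i)$ are $P$-smooth with probability $1-o(1)$. Now apply (i)--(iii) and (\ref{cocycle}) along the path. For a large $M'$ depending on $m$, there is an event $\mathcal G$ of probability at least $0.8$ on which $X_j\in G$, all the joins are defined, and for $j\le i<j+m$:
\begin{itemize}
\item $\Xi_i\le M'$;
\item in the frame $F_{i+1}$, the excesses of $X'_i$ and $X'_{i+1}$ exceed those of $X_i$ and $X_{i+1}$, respectively, by amounts in $[t,K+1]$;
\item the two integers in Lemma \ref{frames}(a) are unchanged when $X_i'$ replaces $X_i$.
\end{itemize}
For the last item, the uniform shift $\theta_i$ makes the probability of a change in rounding $o(1)$. We take $\mathcal G$ to be defined by these conditions.

Consider the following randomized procedure for guessing the modified path from $X'_{j+m}$, given $j$, $W_{j+m}$ and $\omega_j,\dots,\omega_{j+m-1}$. Suppose that $z=X'_{i+1}$ and $W_{i+1}$ are known, and let $F=F_{i+1}$. For integers $k\ge M$, put
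$$B_k=\{y\in A_i:s_F(y)\le k\}.$$
Put $S_k=A_i$ for $k>M$, and
$$S_M=\{x\in A_i:t-M\le s_F(x)\le K+M+1\}.$$
Choose $k=M$ with probability $1-\epsilon$, and each $k>M$ with probability $\epsilon2^{M-k}$. Guess $Y_i$ uniformly from $B_k\cap z^\perp$ and $X'_i$ uniformly from $S_k\cap z^\perp$. Compute $W_i$ from these guesses by Lemma \ref{frames}(a), and continue. The procedure stops if a step is impossible.

On $\mathcal G$, the choice $k=k_i=\max\{M,\lceil\Xi_i\rceil\}$ makes the correct guesses available, and they give the correct $W_i$. Let $e^{-\ell_i}$ be the probability of making this choice and these guesses. We claim that, for large $J$,
\begin{equation}\label{cost}
\E[\ell_i;\,\mathcal G]\le C\epsilon\qquad(i=j,\dots,j+m-1),
\end{equation}
with $C$ independent of all the parameters just chosen.

On $\mathcal G\cap\{k_i=k\}$ we have $s_F(z)\ge t-k$. By (\ref{count2}), any line with this property contains at most $r_k$ points of $B_k$, where $r_M=1$ (as $t>3M$) and $r_k=Ce^k$ for $k>M$. Let $N_i=|S_{k_i}\cap z^\perp|$, and condition on $j,X_i,X'_i,W_{i+1}$. By (\ref{markov}), each value of $Y_i$ compatible with $\mathcal G\cap\{k_i=k\}$ has probability at most $e^k/a_i$. A given $x\in S_k\setminus\{X_i'\}$ lies on $X'_i\vee Y_i$ for at most $r_k$ of these values, since they all lie on the line $X'_i\vee x$. Therefore
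$$\E[N_i-1;\ \mathcal G,\ k_i=k]\le e^kr_k\,\E\mu_i(S_k).$$
For $k=M$ the right side is at most $\epsilon+o(1)$, by the choice of $t$, and we use $\log N_i\le N_i-1$. For $k>M$ it is at most $Ce^{2k}$, and we use $\log N_i\le3k+(N_i-1)e^{-3k}$. The choices of $k$ and $Y_i$ contribute $O(\epsilon)$ to $\ell_i$ when $k=M$, and $O(k)$ otherwise, since $\log(1/\epsilon)\le M$. Summing over $k$ gives
$$\E[\ell_i;\,\mathcal G]\le C\epsilon+C\,\E[\Xi_i;\ M\le\Xi_i\le M']+o(1).$$
The upper limit of the last expectation is at most $\E[\Xi;\,\Xi\ge M]\le\epsilon$. This proves (\ref{cost}).

If $\epsilon$ was chosen small enough, then with probability at least $0.7$ the event $\mathcal G$ occurs and $\sum_i\ell_i\le m/2$. By Lemma \ref{frames}(b) and Markov's inequality, with probability at least $0.9$ the observed value of $X_{j+m}$ has conditional probability at most $C/a_{j+m}$ given $W_{j+m}$. Fix values of $j$, $W_{j+m}$ and $\omega_j,\dots,\omega_{j+m-1}$ for which all of this has conditional probability at least $1/2$. It is now a property of the path $(X_{j+m},\dots,X_j)$ alone. Each path with this property has probability at most $C2^{-m}/a_{j+m}$, so there are at least $c2^ma_{j+m}$ such paths. They give at least $c2^ma_{j+m}/K$ different sequences $(X_j',Y_j,\dots,Y_{j+m-1})$.

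On the other hand, the procedure guesses each of these sequences from its endpoint $X'_{j+m}\in A_{j+m}$ with probability at least $e^{-m/2}$. So at most $e^{m/2}$ of them share an endpoint, and
$$c2^m/K\le e^{m/2}.$$
Since $e^{1/2}<2$ and $K$ does not depend on $m$, this is false for large $m$.
\end{proof}

Combining Propositions \ref{dense} and \ref{sparse}, we arrive at the main result.

\begin{theorem}\label{main}
Let $P_1$ consist of four real points in general position, or more generally let it be a finite set of rational points containing four in general position. There is $\gamma>1$ such that
$$n_k=\bigl(2+O(k^{-1/4})\bigr)\gamma^{4^k}\qquad\text{and}\qquad m_k=\bigl(2+O(k^{-1/4})\bigr)\gamma^{2\cdot4^k}.$$
In particular $n_{k+1}\sim n_k^4/8$, and all but a proportion $O(k^{-1/4})$ of the lines of $L_k$ contain exactly two points of $P_k$. For four starting points, $1.011<\gamma<1.013$.
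\end{theorem}

\begin{proof}
By Propositions \ref{dense} and \ref{sparse}, the nonnegative numbers $\epsilon_j=\log\bigl(a_j^2/(2a_{j+1})\bigr)$ are $O(j^{-1/4})$. Telescoping in the manner of Aho and Sloane \cite{AS},
$$\log(a_j/2)-b_j=\sum_{i\ge j}2^{j-i-1}\epsilon_i=O(j^{-1/4}).$$
This gives both formulas, with $\gamma=e^{\beta/4}$. The number of lines of $L_k$ with more than two points of $P_k$ is at most $\binom{n_k}{2}-m_k=O(k^{-1/4}m_k)$.

For four starting points we have $a_7=1741$ and $a_8=719725$. By induction, $a_{j-1}\le2a_j/3$ and $a_{j+1}\ge a_j^2/9$ for all $j\ge8$. The monotone sequences in the proof of Proposition \ref{growth} then give $a_8/9\le\gamma^{1024}\le a_8/2$, and the numerical bounds follow.
\end{proof}

Theorem \ref{main} determines $n_k$ asymptotically, but its error term is probably far from the truth. We expect a relative error bounded by a negative power of $n_k$, and have not proved this. The passage to a subsequence in Proposition \ref{sparse} also leaves the implied constant unspecified. Finally, the proof depends on rational coordinates, so it does not decide whether the same formula holds for every real starting set that contains four points in general position.

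\end{document}
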